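# Canonical forms and differential invariants of control systems of any order under position feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lychagin described the feedback invariants of the scalar system $y''=F(y,y',u)$ and solved its equivalence problem at generic points. We treat $y^{(n)}=F(y,\dots,y^{(n-1)},u)$ for every $n\ge2$, with $y\in\mathbb R^d$ and $u\in\mathbb R^m$. We solve the local equivalence problem outside a set of germs of infinite codimension. For $m\le d$ we give a unique normal form for regular germs, an algebraically independent basis of invariants, and their exact number in every order. We also show that any one nonconstant rational invariant generates all the others under invariant differentiation.

## 1. Results

### Setting

Fix $n\ge2$ and $d,m\ge1$, and put $N=nd+m$. A *system* is a smooth $\mathbb R^d$-valued function $F(y,y_1,\dots,y_{n-1},u)$ on an open subset of $\mathbb R^N$. It stands for the equation $y_n=F$, where $y_j$ is the $j$-th time derivative of $y=y_0$. Put
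$$\mathsf D=\sum_{j\ge0}y_{j+1}\cdot\partial_{y_j},\qquad E=\sum_{j=1}^{n-1}j\,y_j\cdot\partial_{y_j}.$$

A *feedback transformation* is a local diffeomorphism $(Y(y),U(y,u))$. We identify it with its prolongation $\Phi=(Y,\mathsf DY,\dots,\mathsf D^{n-1}Y,U)$. Write $P=Y'$ for the Jacobian matrix and $\mathsf D^nY=Py_n+R$. The transformed system $G=\Phi^*F$ is defined by
$$PG+R=F\circ\Phi. \tag{1}$$
Germs $(G,p')$ and $(F,p)$ are *equivalent* if (1) holds for some $\Phi$ with $\Phi(p')=p$. An *invariant of order $\le k$* is an invariant function on the space $\mathcal J^k$ of $k$-jets of systems.

### Previous results

Lychagin [1] treats $(n,d,m)=(2,1,1)$. Let $J=F_{y_1}-2F/y_1$. On the set $y_1F_u\,\partial_uJ\neq0$ he obtains the following.

- The invariants are generated by $J$, two invariants of order three, and three invariant derivations. There are two generating syzygies.
- There are $(k+2)(k-1)/2$ independent invariants of pure order $k\ge2$.
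- Equivalence is decided by a submanifold of $\mathbb R^8$, provided that $J$ and two of its invariant derivatives are local coordinates.

These hypotheses exclude all equilibria and all systems with a continuous symmetry, for example $y''=u$.

Related work covers first-order scalar systems [2], Hamiltonian systems with one control [3], and $y''+f(y,u)=0$ under a different pseudogroup [4]. Classification under full state feedback, as in [7], is a different problem. Under that group, all our systems with $m=d$ and $\det F_u\ne0$ are equivalent to $y^{(n)}=u$.

The global Lie–Tresse theorem [5] gives finite generation of rational invariants in general, but it does not specify the generators, their number, or the singular set. The moving frame method in general produces only an algebraic extension of the field of rational invariants [6]. I know of no earlier classification for (1) when $n>2$, $d>1$ or $m>1$.

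### New results

Define
$$\mathbf J=EF-nF,\qquad \tau_r=\partial_{y_{n-1}}^{\,r}\mathbf J\quad(r\ge0).$$
Thus $\tau_r$ is a symmetric $r$-linear map on $\mathbb R^d$ with values in $\mathbb R^d$. Call $(F,p)$ **tame** if there is no nonzero $b\in\mathbb R^m$ with $(b\cdot\partial_u)\tau_r(p)=0$ for all $r\ge0$.

For example, a mechanical system $y''=Q(y)(y',y')+e(y)+g(y)u$ with $\operatorname{rank}g=m$ is tame everywhere, including at equilibria, because $\mathbf J_u=-2g$.

**Theorem 1 (all $n\ge2$ and $d,m\ge1$).** Section 3 assigns to each tame germ $(F,p)$ and each $C\in GL_d(\mathbb R)$ a feedback transformation $\Phi_{F,C}$. Let $F_C$ be the germ of $\Phi_{F,C}^*F$ at $\Phi_{F,C}^{-1}(p)$.

(a) Two tame germs $(F,p)$ and $(G,p')$ are equivalent if and only if $G_{\rm Id}=F_C$ for some $C$. Every equivalence equals $\Phi_{F,C}\circ\Phi_{G,\rm Id}^{-1}$, where $C$ is its Jacobian matrix $Y'$ at $p'$.

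(b) Every formal equivalence between tame analytic germs converges.

(c) The non-tame germs have infinite codimension. In particular, a generic smooth system is tame at every point.

Some hypothesis is needed here. For $y''=u\,y'^2$, every diffeomorphism $Y$ gives a symmetry, with $U=(Y'u+Y'')/Y'^2$. So equivalences are not determined by a finite jet, and (b) fails.

For the next two theorems let $m\le d$, and let $\Pi:\mathbb R^d\to\mathbb R^m$ be the projection onto the first $m$ coordinates. Put $A=\tau_1$, and let $K$ be the matrix with columns $y_1,Ay_1,\dots,A^{d-1}y_1$. Set
$$\Delta=\det K\cdot\det(\Pi\operatorname{adj}(K)F_u)\cdot\det(\Pi\operatorname{adj}(K)\mathbf J_u),\qquad 
\delta=\frac{\det(\Pi K^{-1}\mathbf J_u)}{\det(\Pi K^{-1}F_u)}.$$
Call a germ, or a jet of order at least two, **regular** if $\Delta\ne0$. For $(2,1,1)$ this is Lychagin's condition $y_1F_u\,\partial_uJ\ne0$.

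For $k\ge2$, let $\mathcal R_k=\mathbb R[\mathcal J^k][\Delta^{-1}]$ and let $\mathcal A_k\subset\mathcal R_k$ be the algebra of invariants. For $k\ge0$, let $\mathcal K_k$ be the field of rational invariants of order $\le k$, and $s_k$ its transcendence degree. Put $\mathcal A=\bigcup\mathcal A_k$ and $\mathcal K=\bigcup\mathcal K_k$.

Write $y=te_1+z$ with $z\in\operatorname{span}(e_2,\dots,e_d)$, and put
$$S=\{y_1=e_1,\ y_2=\dots=y_{n-1}=0\},\quad S_0=S\cap\{u=0\},\quad H=S_0\cap\{t=0\}.$$
Let $o\in H$ be the point with $y=0$. Let $\mathcal L$ be the affine space of germs $G$ at $o$ such that

- **(N1)** $G=0$ on $S_0$, and $\Pi G=u$ on $S$;
- **(N2)** on $H$, $G_{y_i}z=0$ for $1\le i\le n-1$, and $G_{y_1y_{n-1}}(z,z)=0$;
- **(N3)** $A_G(o)e_j=e_{j+1}$ for $1\le j<d$;
- **(N4)** $\Pi G_{y_1}e_1$ is constant on $S_0$.

Under (N1) and (N3) we have $\Delta=\delta=\det(\partial_u\Pi G_{y_1}e_1-n\,{\rm Id})$ at $o$. Let $\mathcal L^\circ\subset\mathcal L$ be the nonempty subset where this number is nonzero.

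**Theorem 2 (moduli).**

(a) There is an explicit map $(F,p)\mapsto F^\sharp$ which induces a bijection from equivalence classes of regular germs onto $\mathcal L^\circ$. This holds in both the smooth and the analytic category.

(b) For $k\ge2$, the free Taylor coefficients $I_1,\dots,I_{s_k}$ of $j^kF^\sharp$ are algebraically independent invariants of order $\le k$. They separate all regular orbits in $\mathcal J^k$, and
$$\mathcal A_k=\mathbb R[I_1,\dots,I_{s_k},\delta^{-1}],\qquad \mathcal K_k=\mathbb R(I_1,\dots,I_{s_k}).$$
Every smooth invariant on the regular part of $\mathcal J^k$ is a smooth function of them.

(c) We have $s_0=0$. We have $s_1=d(n-d)+m(d-m)$ if $n\ge d$, and $s_1=(d-m)\max(0,m+n-d)$ if $n\le d$. For $k\ge2$,
$$s_k=d\binom{N+k}{N}-m\binom{d+m+k}{d+m}-(d-m)\binom{d+k}{d}-m\binom{d+k-1}{d}-nd\binom{d+k-1}{d-1}+N.$$

**Theorem 3 (generators).** There are $N$ independent invariant derivations $\nabla_\alpha$ with coefficients in $\mathcal R_2$ and with the following properties.

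(a) The structure functions in $[\nabla_\alpha,\nabla_\beta]=\sum_\gamma\kappa_{\alpha\beta}^\gamma\nabla_\gamma$ lie in $\mathcal A_3$. Together with their iterated derivatives and $\delta^{-1}$, they generate the algebra $\mathcal A$.

(b) Every nonconstant $I\in\mathcal K$, together with its iterated derivatives, generates the field $\mathcal K$. For example, one may take $I=\delta$.

(c) Let $k\ge2$. Consider regular germs on which $I_1,\dots,I_{s_k}$ have rank $N$. Two such germs are equivalent if and only if the invariants $I_1,\dots,I_{s_{k+1}}$ of order $\le k+1$ map them onto the same germ of submanifold of $\mathbb R^{s_{k+1}}$.

Section 6 specialises these results to Lychagin's case.

Several of the tools are classical. For $n=2$, the transport in Section 2 is that of the Berwald connection. Connections for higher-order equations have been studied by Miron, Bucataru and others; see [9]. We prove the properties we need. Obtaining invariants from a cross-section is the moving frame idea [10]. The passage from a canonical frame to canonical coordinates is used in [7]. The last step of the proof of Theorem 3(b) is the commutator trick of Olver and Hubert [8].

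## 2. Natural objects

The relations $[\partial_{y_0},\mathsf D]=0$ and $[\partial_{y_i},\mathsf D]=\partial_{y_{i-1}}$ for $i\ge1$ give, for any function $h(y)$,
$$\partial_{y_i}\mathsf D^jh=\binom ji\mathsf D^{j-i}h'. \tag{2}$$
Put $P_j=\mathsf D^jP$, and adopt the convention $F_{y_n}=G_{y_n}=-{\rm Id}$. Differentiating $P(G-y_n)=F\circ\Phi-\mathsf D^nY$ gives
$$PG_{y_i}=\sum_{j=i}^n\binom ji(F_{y_j}\circ\Phi)P_{j-i},\qquad1\le i\le n. \tag{3}$$

Give $y_j$ weight $j$. Then $\mathsf D^jY$ is homogeneous of weight $j$. Hence $\Phi$ preserves $E$, and $ER=nR$. By (1), $P\mathbf J_G=\mathbf J_F\circ\Phi$. Also, $\Phi$ depends on $y_{n-1}$ only through the term $Py_{n-1}$ in $\mathsf D^{n-1}Y$. Therefore
$$\begin{gathered}
P\tau_r^G(\eta_1,\dots,\eta_r)=(\tau_r^F\circ\Phi)(P\eta_1,\dots,P\eta_r),\qquad PK_G=K_F\circ\Phi,\\
PG_u=(F_u\circ\Phi)U_u,\qquad P\,\partial_u\mathbf J_G=((\partial_u\mathbf J_F)\circ\Phi)U_u.
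\end{gathered}\tag{4}$$
So tameness, regularity and $\delta$ are invariant.

For a tangent vector $\xi$ with components $\xi_j$ along $y_j$, put
$$\theta_i(\xi)=\sum_{j=i}^n\binom jiF_{y_j}\xi_{j-i}\quad(1\le i\le n-1),$$
$$\xi^\vee=\sum_{j=1}^{n-1}j\,\xi_{j-1}\cdot\partial_{y_j},\qquad\omega(\xi)=\frac1n\,\xi^\vee(F_{y_{n-1}}).$$
Let $q(s)=(Z_0,\dots,Z_{n-1},W)$ be a curve in $\mathbb R^N$. A vector $c(s)\in\mathbb R^d$ is *parallel* along $q$ if $\dot c=\omega(\dot q)c$. The curve is a *geodesic* if all $\theta_i(\dot q)$ vanish and $\dot Z_0$ is parallel.

**Lemma 1.** Let $G=\Phi^*F$. A vector $c$ is $G$-parallel along $q$ if and only if $Pc$ is $F$-parallel along $\Phi\circ q$. A curve $q$ is a $G$-geodesic if and only if $\Phi\circ q$ is an $F$-geodesic.

*Proof.* By (2), the vector $\hat\xi=d\Phi(\xi)$ has components $\hat\xi_j=\sum_l\binom jlP_{j-l}\xi_l$. Using (3) and $\binom ji\binom{j-i}l=\binom{i+l}i\binom j{i+l}$, we get
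$$\theta_i^F(\hat\xi)=\sum_l\binom{i+l}i\sum_{j\ge i+l}\binom j{i+l}F_{y_j}P_{j-i-l}\xi_l=P\theta_i^G(\xi).$$

The identity $l\binom jl=j\binom{j-1}{l-1}$ gives $d\Phi(\xi^\vee)=\hat\xi^\vee$. Apply $\xi^\vee$ to the case $i=n-1$ of (3), which reads
$$PG_{y_{n-1}}+nP_1=(F_{y_{n-1}}\circ\Phi)P.$$
Since $\xi^\vee P=0$ and $\xi^\vee P_1=dP(\xi)$, we obtain $P\omega^G(\xi)+dP(\xi)=\omega^F(\hat\xi)P$. This proves the first claim. The second follows because $\hat\xi_0=P\xi_0$. ∎

Solving $\theta_{n-1}=\dots=\theta_1=0$ in turn gives $\xi_j=L_j\xi_0$, where each matrix $L_j$ is polynomial in the first derivatives of $F$. For such $\xi$ we have $\omega(\xi)=\Gamma(\xi_0)$, where $\Gamma$ is linear in $\xi_0$ and polynomial in $j^2F$. Write $Z=(Z_0,\dots,Z_{n-1})$.

**Lemma 2.** Let $p=(Z^0,u^0)$, let $\Lambda\subset\mathbb R^d$ be a subspace, and let $C^0\in GL_d$. Let $c^0$ be a finite list of vectors, and let $w(Z,c)$ be a smooth germ with $w(Z^0,c^0)=u^0$. There is a unique smooth germ $z\mapsto(Z(z),c(z))$ at $0\in\Lambda$ such that, with $q=(Z,w(Z,c))$:

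- $q(0)=p$, $c(0)=c^0$ and $dZ_0(0)=C^0|_\Lambda$;
- each curve $s\mapsto q(sz)$ is a geodesic along which the vectors $c(sz)$ are parallel.

With $\rho=z\cdot\partial_z$, and with $\Gamma$ and $L_j$ evaluated at $q$, this germ satisfies
$$(\rho^2-\rho)Z_0=\Gamma(\rho Z_0)\rho Z_0,\qquad\rho c=\Gamma(\rho Z_0)c,\qquad\rho Z_j=L_j\,\rho Z_0. \tag{5}$$
It is analytic if the data are analytic. Its Taylor series depends only on the Taylor series of the data.

*Proof.* Along a ray the conditions form the closed system of ordinary differential equations
$$\ddot Z_0=\Gamma(\dot Z_0)\dot Z_0,\qquad\dot c=\Gamma(\dot Z_0)c,\qquad\dot Z_j=L_j\dot Z_0\quad(j\ge1),$$
with initial values $Z^0,c^0$ and $\dot Z_0(0)=C^0z$. Its solution $\gamma(s,z)$ is constant for $z=0$, so it exists for $0\le s\le 1$ when $z$ is small. By uniqueness, $\gamma(\lambda s,z)=\gamma(s,\lambda z)$. Hence $\gamma(1,z)$ is the required germ and is the only one. Setting $s=1$ gives (5). The Taylor term of degree $l$ is $\partial_s^l\gamma(0,z)/l!$, which is computed by differentiating the system. ∎

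## 3. Proof of Theorem 1

**Construction.** For $q\in\mathbb R^N$ and $C\in GL_d$, consider all entries of the vectors
$$C^{-1}\tau_r(q)(Ce_{a_1},\dots,Ce_{a_r}),\qquad r\ge0.$$
Enumerate them once and for all as $\Theta_1(q,C),\Theta_2(q,C),\dots$. By (4),
$$\Theta_\nu^{\Phi^*F}(q,C)=\Theta_\nu^F(\Phi(q),PC). \tag{6}$$

Fix a tame germ $(F,p)$ and $C^0\in GL_d$. Tameness says that the covectors $\partial_u\Theta_\nu(p,C^0)$ span $(\mathbb R^m)^*$. Take the lexicographically first $m$-tuple of indices giving a basis, and call the resulting $\mathbb R^m$-valued function $\Theta$. The implicit function theorem defines $w(Z,C)$ by
$$\Theta(Z,w,C)=\Theta(p,C^0).$$

Apply Lemma 2 with $\Lambda=\mathbb R^d$, taking for $c^0$ the columns of $C^0$. This gives germs $Z(y)$ and $C(y)$. Put $Y=Z_0$, and define $U(y,u)$ near $(0,0)$ by
$$\Theta(Z(y),U,C(y))=\Theta(p,C^0)+u,\qquad U(0,0)=u^0.$$
Both $Y'(0)=C^0$ and $U_u(0,0)$ are invertible. Set $\Phi_{F,C^0}=(Y,U)$.

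**(a)** Suppose $G=\Psi^*F$ and $\Psi(p')=p$, and let $P$ be the Jacobian matrix of the $y$-component of $\Psi$. By (6), the same indices are selected for $(G,C^0)$ and for $(F,P(p')C^0)$. By Lemma 1 and (6), the map $(q,C)\mapsto(\Psi(q),PC)$ carries every condition of the first construction to the corresponding condition of the second. Uniqueness gives
$$\Psi\circ\Phi_{G,C^0}=\Phi_{F,P(p')C^0}. \tag{7}$$
Taking $C^0={\rm Id}$ gives the formula for $\Psi$ and shows $G_{\rm Id}=F_{P(p')}$. The converse is immediate.

**(b)** By Borel's lemma, a formal equivalence is the Taylor series of a smooth feedback transformation $\Psi$. Then $G^*=\Psi^*F$ and $G$ have the same Taylor series at $p'$. By Lemma 2, $\Phi_{G^*,\rm Id}$ and $\Phi_{G,\rm Id}$ have the same Taylor series. By (7), $\Psi$ has the same Taylor series as $\Phi_{F,P(p')}\circ\Phi_{G,\rm Id}^{-1}$, which is analytic.

**(c)** Let $x$ be the first coordinate of $y_{n-1}$, and let $\mathbf J^1$ be the first component of $\mathbf J$. For $\ell\ge m+2$, let $M_\ell$ be the $(\ell-2)\times m$ matrix with rows $\partial_u\partial_x^r\mathbf J^1(p)$, $3\le r\le\ell$. At a non-tame point it has rank less than $m$.

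For fixed $p$, the matrix $M_\ell$ is a linear function of $j_p^{\ell+2}F$. This function is surjective. Indeed, for $F=\sum_\mu u^\mu f_\mu(x)e_1$ we have
$$\partial_{u^\mu}\mathbf J^1=((n-1)x\partial_x-n)f_\mu.$$
This operator is invertible on $\operatorname{span}(x^3,\dots,x^\ell)$, and the derivatives of orders $3,\dots,\ell$ at any point are coordinates on that span.

Hence the non-tame jets lie in an algebraic subset of $\mathcal J^{\ell+2}$ of codimension $\ell-m-1$, which tends to infinity with $\ell$. Once the codimension exceeds $N$, Thom's transversality theorem shows that the jets of a generic system avoid this subset. ∎

## 4. Proof of Theorem 2

### 4.1. The normal form

Let $G$ be a germ at $o$, and use $y$ as a coordinate on $S_0$. For $\xi$ tangent to $S_0$,
$$\theta_i(\xi)=G_{y_i}\xi_0,\qquad\omega(\xi)=\tfrac1nG_{y_1y_{n-1}}(\xi_0,\cdot). \tag{8}$$
So (N2) says exactly that the rays from $o$ in $H$ are geodesics.

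For $2\le a\le d$, define $b_a(y)$ by parallel transport of $e_a$, first along these rays and then along the $t$-lines in $S_0$. Put $B=(e_1,b_2,\dots,b_d)$. Call a regular germ $G$ at $o$ **normal** if it satisfies (N1)–(N3) and

- **(N4′)** $\Pi B^{-1}G_{y_1}e_1$ is constant on $S_0$.

When $d=1$, this is the same as (N4).

**Proposition 3.** For each regular germ $(F,p)$ there is exactly one germ $\Phi$ with $\Phi(o)=p$ such that $G=\Phi^*F$ is normal. It is analytic if $F$ is analytic.

*Proof.* Given $\Phi$ with $\Phi(o)=p$, put
$$Z_j=\partial_t^jY,\quad W=U(\cdot,0),\quad q=(Z,W)=\Phi|_{S_0},\quad C=PB=(Z_1,c_2,\dots,c_d).$$
We translate normality into conditions on these functions.

Condition (N3) says $K_G(o)={\rm Id}$. By (4), this means $P(0)=K_F(p)=:C^0$.

By Lemma 1, condition (N2) and the definition of $b_a|_H$ say that $q|_{t=0}$ maps rays to geodesics along which the $c_a$ are parallel, with $c_a(0)=C^0e_a$.

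On $S$ we have $R=\partial_t^nY$, and along $q$ we have $(\partial_tq)^\vee=E$. So the condition $G|_{S_0}=0$ and the transport along $t$-lines become
$$\partial_tZ_j=Z_{j+1}\ (j<n-1),\qquad\partial_tZ_{n-1}=F(q),\qquad\partial_tc_a=\tfrac1n(EF_{y_{n-1}})(q)\,c_a. \tag{9}$$

When $G|_{S_0}=0$, we have $\mathbf J_G=G_{y_1}e_1$ on $S_0$. So (N4′) becomes
$$\Pi C^{-1}\mathbf J_F(Z,W)=\Pi(C^0)^{-1}\mathbf J_F(p). \tag{10}$$

Finally, put $V=U-W$ and $Q(y,v)=P^{-1}\big(F(Z,W+v)-F(Z,W)\big)$. Then $G|_S=Q(y,V)$, and the rest of (N1) becomes
$$\Pi Q(y,V(y,u))=u,\qquad V(y,0)=0. \tag{11}$$

These conditions have exactly one solution. By regularity, (10) defines $W=w(Z,c)$. Lemma 2, with $\Lambda=\operatorname{span}(e_2,\dots,e_d)$, determines $(Z,c)$ on $t=0$. The ordinary differential equations (9) then determine $(Z,c)$ for all small $y$. The map $Y=Z_0$ has $Y'(0)=C^0$, because $\partial_tY(0)=y_1(p)=C^0e_1$. By regularity again, (11) determines $V$, and $V_u$ is invertible.

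Thus $(Y,W+V)$ is a feedback transformation. By Lemma 1, the vectors $P^{-1}c_a$ are the vectors $b_a$ of the transformed system. Hence that system is normal. Every step preserves analyticity. ∎

### 4.2. No derivatives are lost

**Proposition 4.** Let $k\ge2$. In Proposition 3, the Taylor coefficients of $j_o^kG$ and $j_o^{k-1}\Phi$ are fixed elements of $\mathcal R_k$ evaluated at $j_p^kF$.

*Proof.* Call a jet *known* if its coefficients have this form. The matrices $K$, $\Pi K^{-1}F_u$ and $\Pi K^{-1}\mathbf J_u$ are invertible over $\mathcal R_2$.

We first show, by induction on $l=1,\dots,k$, that $j^lZ$, $j^{l-1}C$ and $j^{l-1}W$ are known at $y=0$. For $l=1$ this follows from the initial conditions, (5) and (9). Let $2\le l\le k$ and assume it for $l-1$. On terms of degree $i$ in $z$, the operators $\rho$ and $\rho^2-\rho$ act as $i$ and $i(i-1)$.

1. The functions $\Gamma(q)$ and $(EF_{y_{n-1}})(q)$ are known to order $l-2$. The function $\rho Z_0$ is known to order $l-1$ and vanishes at $0$. So the first two equations in (5) give $Z_0|_{t=0}$ to order $l$ and $c|_{t=0}$ to order $l-1$. Equations (9) give the terms containing $t$. Hence $j^lZ_0$ and $j^{l-1}C$ are known.

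2. In degree $l-1$ of (10), the only unknown is the degree $l-1$ term of $W$. Its coefficient is $\Pi K^{-1}\mathbf J_u(p)$. Hence $j^{l-1}W$ is known.

3. Now $L_j(q)$ and $F(q)$ are known to order $l-1$. The last equation in (5), together with (9), gives $j^lZ_j$ for all $j$.

This completes the induction. In particular, $j^{k-1}P$ is known.

Next, $Q(y,0)=0$, and $Q_v=P^{-1}F_u(Z,W+v)$ is known to order $k-1$. So $j^kQ$ is known. By (11), $j^kV$ and $j^k(G|_S)$ are known, and so is $j^{k-1}U$.

By (2), a derivative of order $r$ of $\mathsf D^jY$ at $o$ is a constant multiple of a derivative of order $r$ of some $Z_i$, $i\le j$, at $0$. So $j^k(\mathsf D^jY)$ is known for $j\le n-1$. Hence $j^{k-1}\Phi$ is known, and so is $j^{k-1}P_j$ for $j\le n-1$. Formula (3) now gives $j^{k-1}G_{y_i}$ for $1\le i\le n-1$. Together with $j^k(G|_S)$, these give $j^kG$. ∎

### 4.3. Parts (a) and (b)

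Consider germs satisfying (N1)–(N3), modulo addition of terms
$$(y_1^1-1)\,\Pi^{T}h(y),\qquad h(y)\in\mathbb R^m,\quad h(0)=0,$$
where $y_1^1$ is the first coordinate of $y_1$. Such an addition preserves (N1)–(N3) and $\delta(o)$. By (8), it also preserves $B$. It adds $\Pi^Th$ to $G_{y_1}e_1$.

Each class therefore contains exactly one germ satisfying (N4). It also contains exactly one satisfying (N4′), since $\Pi B^{-1}\Pi^T$ equals ${\rm Id}$ at $0$ and so is invertible nearby. This gives a bijection between normal germs and $\mathcal L^\circ$. Define $F^\sharp$ as the image of the normal form of $(F,p)$. Proposition 3 now proves (a).

By (8) and the transport equations, $j^{k-1}B$ is polynomial in $j^kG$. The same holds for the correction $j^{k-1}h$ in either direction. So the bijection and its inverse are polynomial on $k$-jets.

Let $\mathcal L_k$ and $\mathcal L_k^\circ$ be the sets of $k$-jets of germs in $\mathcal L$ and $\mathcal L^\circ$, and choose affine coordinates on $\mathcal L_k$. By Propositions 3 and 4, the map $\mathcal I:j_p^kF\mapsto j^kF^\sharp$ is well defined on regular jets, and its components $I_i$ lie in $\mathcal A_k$. Let $\iota:\mathcal L_k\to\mathcal J^k$ be the polynomial map that passes from (N4) to (N4′). Then:

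- $\mathcal I\circ\iota={\rm id}$ on $\mathcal L_k^\circ$;
- $\Delta\circ\iota=\delta$;
- $\iota(\mathcal I(\vartheta))$ is equivalent to $\vartheta$ for every regular jet $\vartheta$.

So the $I_i$ are algebraically independent and separate regular orbits. Moreover, every invariant $f$ satisfies $f=(f\circ\iota)\circ\mathcal I$. This proves (b) for $\mathcal A_k$ and for smooth invariants.

For a rational invariant $f$ we must check that $f\circ\iota$ is defined. By translation invariance, $f$ does not depend on $(y,u)$. Transformations fixing $(y,u)=(0,0)$ act on the jets over that point by polynomial automorphisms. Hence the domain of definition of $f$ is invariant. It meets the regular set, so it meets $\iota(\mathcal L_k^\circ)$. This finishes (b) and shows that $s_k=\dim\mathcal L_k$.

### 4.4. Part (c)

Let $k\ge2$ and $\mu=\binom{d+k-1}{d-1}$. A $k$-jet at $o$ has $d\binom{N+k}N$ coefficients. It lies in $\mathcal L_k$ exactly when its Taylor polynomial satisfies (N1)–(N4). The numbers of conditions are as follows.

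| Condition | Number of scalar equations |
|---|---|
| (N1) | $m\binom{d+m+k}{d+m}+(d-m)\binom{d+k}d$ |
| (N2) | $(n-1)d(\mu-1)+d(\mu-d)$ |
| (N3) | $d(d-1)$ |
| (N4) | $m\left(\binom{d+k-1}d-1\right)$ |

For (N2), note that $G_{y_i}z$ is an arbitrary vector polynomial in $z$ with terms of degrees $1,\dots,k$. Likewise $G_{y_1y_{n-1}}(z,z)$ is arbitrary with terms of degrees $2,\dots,k$.

Condition (N1), the separate identities in (N2), and condition (N4) involve disjoint sets of coefficients. Since $A_G(o)=G_{y_1y_{n-1}}(e_1,\cdot)-G_{y_{n-1}}$, condition (N3) can be solved for the coefficients $G_{y_1y_{n-1}}(o)(e_1,e_j)$, $j<d$. These occur in no other condition. So all the equations are independent, and subtraction gives the stated $s_k$.

For $k\le1$ we use Rosenlicht's theorem [11]: for an algebraic group action, the transcendence degree of the field of rational invariants equals the codimension of a generic orbit.

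By choosing the $n$-jet of $Y(te_1)$, we can move any jet with $y_1\ne0$ to a jet at $o$ with $F(o)=0$. Hence $s_0=0$.

The transformations preserving this normalisation have $P(0)e_1=e_1$ and $P_j(o)e_1=0$ for $1\le j\le n-1$. By (3) and (4),
$$P\,G_{y_i}e_1=F_{y_i}e_1,\qquad PG_u=F_uU_u\qquad\text{at }o.$$
The vectors $P_j(o)e_a$, for $a\ge2$ and $1\le j\le n-1$, remain free, as does the matrix $P_n(o)$. By (3) and the $y$-derivative of (1), they can be chosen in turn to make $G_{y_{n-j}}(o)e_a=0$ and $G_y(o)=0$.

So generic orbits of 1-jets correspond to $GL_d$-orbits of configurations consisting of $n$ vectors $e_1,F_{y_1}e_1,\dots,F_{y_{n-1}}e_1$ and the $m$-plane $\operatorname{im}F_u$.

If $n\ge d$, the first $d$ vectors generically form a basis. This leaves $d(n-d)+m(d-m)$ parameters.

If $n\le d$, the vectors generically identify their span with $\mathbb R^n$. A complete invariant is then the intersection of this span with the $m$-plane. It has dimension $r=\max(0,m+n-d)$, so there are $r(n-r)=r(d-m)$ parameters. ∎

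## 5. Proof of Theorem 3

Let $\Phi_p$ be the map of Proposition 3. Order the coordinates as $(y,u,y_1,\dots,y_{n-1})$, let $\partial_1,\dots,\partial_N$ be the coordinate vectors at $o$, and put
$$\nabla_\alpha(p)=d_o\Phi_p(\partial_\alpha).$$
By uniqueness in Proposition 3, equivalences preserve this frame. By Proposition 4, its coefficients lie in $\mathcal R_2$. Its determinant $(\det K)^n/\det(\Pi K^{-1}F_u)$ is a unit of $\mathcal R_2$. Read as total derivatives, the $\nabla_\alpha$ are thus invariant derivations, and $\kappa_{\alpha\beta}^\gamma\in\mathcal A_3$.

We use three properties of the frame. They follow from the form of $\Phi_p$ and from (9).

- The fields $\nabla_{d+1},\dots,\nabla_{d+m}$ span $\mathcal U=\operatorname{span}(\partial_u)$.
- The last $(n-1)d$ fields span $\mathcal V=\operatorname{span}(\partial_{y_1},\dots,\partial_{y_{n-1}})$.
- The field $T=\nabla_1$ is congruent to $\sum_{j<n-1}y_{j+1}\cdot\partial_{y_j}+F\cdot\partial_{y_{n-1}}$ modulo $\mathcal U$.

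**(a)** Let $\mathcal B\subset\mathcal A$ be the algebra generated by the $\kappa_{\alpha\beta}^\gamma$ and their iterated derivatives. We construct a representative of each regular germ whose jet coordinates are values of fixed elements of $\mathcal B$.

Assume that $F$ is normal at $p=o$, so that $\nabla_\alpha(o)=\partial_\alpha$. Let $\phi_\alpha$ be the flow of $\nabla_\alpha$, and put
$$\psi(x)=\phi_N^{x_N}\circ\dots\circ\phi_1^{x_1}(o).$$
For any function $h$,
$$\partial_x^\sigma(h\circ\psi)(0)=\nabla_1^{\sigma_1}\cdots\nabla_N^{\sigma_N}h(o). \tag{12}$$

Let $\bar y$ be the first $d$ components of $\psi^{-1}$, and $\bar u$ the next $m$. The first two properties of the frame give $y=Y(\bar y)$ and $u=U(\bar y,\bar u)$. This is a feedback transformation whose linear part in $(\bar y,\bar u)$ is the identity. By the third property, the new jet coordinates are $\bar y_j=T^j\bar y$, and the new system is $\bar F=T^n\bar y$.

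By the commutation relations, every word in the $\nabla_\alpha$ is a fixed $\mathcal B$-linear combination of ordered words. By (12), an ordered word applied to a component of $\bar y$ or $\bar u$ has a fixed value, $0$ or $1$, at $o$. Hence all Taylor coefficients in $x$ of $\bar y_j$, $\bar u$ and $\bar F$ are values of fixed elements of $\mathcal B$.

The map $x\mapsto(\bar y,\bar u,\bar y_1,\dots,\bar y_{n-1})$ has Jacobian determinant $1$ at $0$. So inverting its Taylor series requires no division by variable quantities. All coordinates of $j^k\bar F$, including its base point, are therefore values of fixed elements of $\mathcal B$.

By (4), $\Delta(j^2\bar F)=\Delta(j_o^2F)=\delta$. In particular, $\delta\in\mathcal B$. If $f=f_0/\Delta^r\in\mathcal A_k$ with $f_0$ polynomial, invariance gives
$$f=f_0(j^k\bar F)/\delta^r\in\mathcal B[\delta^{-1}].$$

**(b)** We first make an observation about orders. Let $h$ be a rational function on jets of exact order $k\ge0$. Let $X\neq0$ be a total derivation whose coordinate coefficients $a^\alpha$ are rational of order $\le k$. Then $Xh$ has exact order $k+1$.

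To see this, note that $Xh$ is affine in the derivatives of order $k+1$. For the component $F^i$, the coefficients of these derivatives are the coefficients of the polynomial
$$\Big(\sum_\alpha a^\alpha\zeta_\alpha\Big)\Big(\sum_{|\sigma|=k}\frac{\partial h}{\partial F^i_\sigma}\zeta^\sigma\Big)$$
in $\zeta$. This product is nonzero for some $i$.

Let $\mathcal K'\subset\mathcal K$ be the field generated over $\mathbb R$ by $I$ and its iterated derivatives. The action on base points with $y_1\ne0$ is transitive, so $I$ is not a function of the base point alone. One of the $\nabla_\alpha$ is $E$, because $E(o)=\partial/\partial y_1^1$ and $\Phi_p$ preserves $E$. By the observation, the elements $E^rI\in\mathcal K'$ have arbitrarily large order. By the observation again, no nonzero combination $\sum a^\alpha\nabla_\alpha$ with $a^\alpha\in\mathcal K'$ annihilates $\mathcal K'$.

Hence the vectors $(\nabla_1h,\dots,\nabla_Nh)$, $h\in\mathcal K'$, span $(\mathcal K')^N$. Choose $h_1,\dots,h_N\in\mathcal K'$ with $\det(\nabla_\gamma h_i)\ne0$. Solving the linear system
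$$[\nabla_\alpha,\nabla_\beta]h_i=\sum_\gamma\kappa_{\alpha\beta}^\gamma\nabla_\gamma h_i\qquad(1\le i\le N)$$
shows that $\kappa_{\alpha\beta}^\gamma\in\mathcal K'$. So $\mathcal B\subset\mathcal K'$. By (a) and Theorem 2(b), $\mathcal K$ is the fraction field of $\mathcal B$. Thus $\mathcal K'=\mathcal K$.

**(c)** Necessity is clear. Conversely, suppose that the embeddings $\sigma_F,\sigma_G$ given by the invariants of order $\le k+1$ have the same image germ. Put $\Psi=\sigma_F^{-1}\circ\sigma_G$.

Choose $h_1,\dots,h_N\in\mathcal A_k$ that restrict to local coordinates for $F$. The map $\Psi$ matches the functions $h_i$ and $\nabla_\alpha h_i\in\mathcal A_{k+1}$ of the two systems. So it maps the frame of $G$ to the frame of $F$.

In particular, $\Psi$ preserves $\mathcal V$ and $\mathcal U\oplus\mathcal V$. Hence $y\circ\Psi=Y(y)$ and $u\circ\Psi=U(y,u)$. Applying $T$ repeatedly to the first identity gives $y_j\circ\Psi=\mathsf D^jY$ for $j<n$, and then (1). ∎

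## 6. The scalar second-order case

Let $(n,d,m)=(2,1,1)$ and $v=y_1$, so that $\mathbf J=vJ$.

**Corollary.**

(a) Theorem 1 applies at $(y^0,v^0,u^0)$ unless the Taylor series of $v\mapsto F_u(y^0,v,u^0)$ at $v^0$ is that of a constant multiple of $v^2$.

(b) Every regular germ is equivalent, by a unique transformation, to exactly one germ
$$y''=u+(y'-1)\big(c+u\,g(y,u)\big)+(y'-1)^2h(y,y',u)$$
at $(y,y',u)=(0,1,0)$. The constant $c$ and the germs $g,h$ are arbitrary, subject only to $g(0,0)\ne2$.

(c) The derivations of Theorem 3 are Lychagin's $\nabla_y,\nabla_u,\nabla_{y_1}$. On the whole regular set, every element of $\mathcal A$ is a polynomial in $J$, its iterated invariant derivatives, and $1/\nabla_uJ$.

*Proof.* A germ is non-tame exactly when $vF_{uv}-2F_u$ is flat in $v$ at the point. The formal solutions of $vf'=2f$ at any point are the multiples of $v^2$. This proves (a).

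Part (b) is Proposition 3 combined with Taylor's formula. Here $\delta=g(0,0)-2$.

For (c), the frame consists of $X=(v/F_u)\partial_u$, $E=v\partial_v$, and $T\equiv v\partial_y+F\partial_v$ modulo $X$. Condition (N4) gives $TJ=0$, which determines $T$ because $XJ=\delta\ne0$. These are Lychagin's derivations. Direct calculation gives
$$[E,X]=-(1+\delta)X,\qquad[X,T]=E+\alpha X,\qquad[E,T]=T+JE+\beta X$$
for some functions $\alpha,\beta$. Applying the last two identities to $J$ gives
$$\alpha=-\frac{TXJ+EJ}{XJ},\qquad\beta=-\frac{TEJ+J\cdot EJ}{XJ}.$$
Now apply Theorem 3(a). ∎

Commutation relations of this form appear in [1], where three generators are retained. In this case Theorem 2(c) gives $s_k=\binom{k+2}3-k+1$ for $k\ge1$, which agrees with Lychagin's count.
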